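\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Mixing with an estimated variance]{A Short Proof of the Risk Bound
for Mixing Least-Squares Estimators with an Estimated Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giraud's risk bound for exponentially weighted
mixtures of least-squares estimators in Gaussian regression with unknown
variance. The hypotheses and the constants are unchanged. After a Gaussian
integration by parts, we compare the mixture with each model separately, by
Jensen's inequality for the logarithm, and we sum over the models. The cost
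of estimating the variance is controlled by one explicit integral.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a vector $\mu\in\R^n$ is to be estimated from the data
\begin{equation}\label{model}
Y_i=\mu_i+\sigma\xi_i,\qquad i=1,\ldots,n,
\end{equation}
where $\xi_1,\ldots,\xi_n$ are independent $\mathcal N(0,1)$ variables and
$\sigma>0$ is not known. A finite family $\{\Sp_m,\ m\in\M\}$ of linear
subspaces of $\R^n$, the models, supplies the least-squares estimators
$\hmu_m=\Pi_{\Sp_m}Y$, where $\Pi_{\Sp}$ is the orthogonal projection onto
$\Sp$. One would like to do nearly as well as the best of them.

This can be attempted by selecting one model, as in Mallows \cite{M73} or
Birg\'e and Massart \cite{BM01}, or by averaging the $\hmu_m$ with
data-dependent weights. The analysis of such averages through Stein's
identity \cite{S81} goes back to George \cite{Ge86}. Leung and Barron
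\cite{LB06} used it to obtain a sharp risk bound for exponential weights
when $\sigma$ is known; see \cite{G21} for a textbook account and Dalalyan
and Salmon \cite{DS12} for affine estimators. For deterministic candidates
and a deterministic temperature, Dalalyan \cite{D22} gives a short proof
which covers non-Gaussian noise, and Mourtada {\it et al.}~\cite{MVZ23} give
a localized bound. Bellec \cite{B18} obtains bounds in deviation for a
different aggregation rule.

Giraud \cite{G08} showed that a bound of the Leung--Barron type survives
when the variance in the weights is replaced by a residual estimator. His
proof is the only one that we know of. It starts from the unbiased risk
estimate of \cite{LB06}, minimizes a free energy over the probability
distributions on $\M$, and optimizes the outcome by means of a second Gibbs
measure. The error caused by underestimating the variance is then handled
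by a separate study of the lower tail of the $\chi^2$ distribution.

In this paper we prove the same theorem more directly. We keep the
integration by parts, which we carry out in a few lines. We then show that
the risk is bounded by an expression attached to any single model $m$, in
which the usual penalty $\log(1/\pi_m)$, with $\pi$ the prior, is replaced
by $\log(q_m/\pi_m)$. Here $q$ is an average of the random weights. Since
the $q_m$ sum to one, the theorem follows by summation. No Kullback
divergence, variational problem or tail probability appears.

Section~\ref{procedure} defines the estimator. The theorem is stated in
Section~\ref{performance}, where we also compare the two arguments.
Section~\ref{proofs} contains the proofs.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean
norm and inner product, $x_+=\max(x,0)$, $d_m=\dim(\Sp_m)$ and
$\mu_m=\Pi_{\Sp_m}\mu$. Results of \cite{G08} are numbered as in its arXiv
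version of November 2007.

\section{The estimation procedure}\label{procedure}

Let $n\geq3$, and let $\Sp_*$ be a subspace of dimension $d_*<n$ which
contains all the models. The vector $\mu$ need not lie in $\Sp_*$. With
$N_*=n-d_*$ and $\mu_*=\Pi_{\Sp_*}\mu$, the residual estimator of the
variance and its mean are
\begin{equation}\label{variance}
\hat\sigma^2=\frac{\|Y-\Pi_{\Sp_*}Y\|^2}{N_*}
\qquad\text{and}\qquad
\bar\sigma^2=\E[\hat\sigma^2]=\sigma^2+\frac{\|\mu-\mu_*\|^2}{N_*}.
\end{equation}
Given a probability distribution $\pi$ on $\M$, non-negative numbers $L_m$
and a parameter $\beta>0$, the estimator of \cite{G08} is
\begin{equation}\label{estimator}
\hmu=\sum_{m\in\M}w_m\hmu_m,\qquad
w_m\propto\pi_m\exp\Big(\beta\,\frac{\|\hmu_m\|^2}{\hat\sigma^2}-L_m\Big),
\qquad\sum_{m\in\M}w_m=1.
\end{equation}
Models with $\pi_m=0$ contribute neither to $\hmu$ nor to the bounds of
Theorem~\ref{main}, so we take all the $\pi_m$ to be positive.

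\section{The performance}\label{performance}

\subsection{The risk bound}
For $0<x<1$, put $\phi(x)=(x-1-\log x)/2$. The following statement is
Theorem~1 of \cite{G08}.

\begin{theorem}[Giraud]\label{main}
Suppose that $L_m\geq d_m/2$ for every $m\in\M$, and that
\begin{equation}\label{conditions}
0<\beta<1/4\qquad\text{and}\qquad N_*\geq2+\frac{\log n}{\phi(4\beta)}.
\end{equation}
Then, with $\varepsilon_n=(2n\log n)^{-1}$,
\begin{align}
&\E\big[\|\mu-\hmu\|^2\big]\notag\\
&\ \leq-(1+\varepsilon_n)\frac{\bar\sigma^2}{\beta}
\log\Big[\sum_{m\in\M}\pi_m
e^{-\beta[\|\mu-\mu_m\|^2-d_m\sigma^2]/\bar\sigma^2-L_m}\Big]
+\frac{\sigma^2}{2\log n}\label{gibbs}\\
&\ \leq(1+\varepsilon_n)\inf_{m\in\M}\Big\{\|\mu-\mu_m\|^2
+\frac{\bar\sigma^2}{\beta}(L_m-\log\pi_m)\Big\}
+\frac{\sigma^2}{2\log n}.\label{oracle}
\end{align}
\end{theorem}

We derive it in Section~\ref{proofmain} from the next result, which
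involves one model at a time.

\begin{proposition}\label{each}
Suppose that $L_m\geq d_m/2$ for every $m\in\M$, that $0<\beta\leq1/4$, and
that
\[
\E\big[(4\beta\sigma^2/\hat\sigma^2-1)_+\big]\leq\eta<\infty.
\]
Then there is a non-random probability distribution $q$ on $\M$ such that,
for every $m\in\M$,
\begin{equation}\label{eachbound}
\begin{split}
\E\big[\|\mu-\hmu\|^2\big]\leq(1+\eta)\Big\{&\|\mu-\mu_m\|^2-d_m\sigma^2\\
&+\frac{\bar\sigma^2}{\beta}\Big(L_m+\log\frac{q_m}{\pi_m}\Big)\Big\}
+\eta\,d_*\sigma^2 .
\end{split}
\end{equation}
\end{proposition}

The proof, which gives $q$ explicitly, is in Section~\ref{proofeach}.
Condition \eqref{conditions} on $N_*$ serves only to permit the choice
$\eta=\varepsilon_n$.

\medskip
{\bf Remark.} The proof of Proposition~\ref{each} uses three properties of
$\hat\sigma^2$: it is positive, it is independent of $\Pi_{\Sp_*}Y$, and its
mean $\bar\sigma^2$ is finite and at least $\sigma^2$. The proposition
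therefore holds for any variance estimator with these properties. When the
variance is known, it holds with $\hat\sigma=\bar\sigma=\sigma$ and
$\eta=0$.

\subsection{On the relation with the original proof}
The first step of Section~\ref{proofeach} is a direct form of the
computation in \cite{LB06} and \cite{G08}, and we claim no novelty for it.
The simplification lies in the two other parts of the argument.

The second step replaces both optimizations over Gibbs measures by
Jensen's inequality for real random variables. It also carries the random
temperature in a single weight $\rho$, so that it is never necessary to
separate a main term from an error term. It uses the fact, already
exploited in \cite{LB06}, that the energy of a model plus
$\log(w_m/\pi_m)$ does not depend on $m$. Averaged posteriors such as $q$
are familiar from PAC-Bayesian theory, see Catoni \cite{C07}.

Lemma~\ref{small} below takes the place of Lemma~1 of \cite{G08}. The
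latter rests on a correlation inequality, an integrated Chernoff bound, and
a series produced by repeated integrations by parts. Its application
further requires a stochastic comparison with the central $\chi^2$ law and
the numerical inequality $4\phi(a)e^{-2\phi(a)}\leq1-a$. We need none of
these. We apply Chernoff's exponential majorization to the integrand
itself, and then use the classical expression of a negative moment as an
integral of the Laplace transform \cite{CDFP81}.

\section{Proofs}\label{proofs}

Dividing $Y$ and $\mu$ by $\sigma$ leaves the weights unchanged, so we
assume from now on that $\sigma=1$. We write $s=\hat\sigma^2$, which is
almost surely positive, and $\bar s=\bar\sigma^2\geq1$.

\subsection{A preliminary lemma}

\begin{lemma}\label{small}
Let $0<a<1$, $N_*>2$ and $T=(N_*-2)\phi(a)$. Then
\[
\E\big[(a/s-1)_+\big]\leq\frac{e^{-T}}{2T}.
\]
\end{lemma}

\begin{proof}
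Write $N=N_*$. The variable $Ns$ is the squared norm of a Gaussian vector
of dimension $N$, with identity covariance and mean $\mu-\mu_*$. Hence, for
$u\geq0$,
\[
\E[e^{-us}]=(1+2u/N)^{-N/2}\,e^{-u\|\mu-\mu_*\|^2/(N+2u)}
\leq(1+2u/N)^{-N/2}.
\]
For $\lambda>0$, the inequality $x_+\leq e^{x-1}$ at $x=\lambda(a-s)$ gives
\[
\Big(\frac as-1\Big)_+\leq\frac{e^{\lambda(a-s)-1}}{\lambda s}
=\frac{e^{\lambda a-1}}{\lambda}\int_\lambda^\infty e^{-us}\,du .
\]
Take expectations and choose $\lambda=N(1-a)/(2a)$, so that
$1+2\lambda/N=1/a$. Since $e^{-T}=(ae^{1-a})^{N/2-1}$, we get
\[
\E\big[(a/s-1)_+\big]
\leq\frac{e^{\lambda a-1}}{\lambda}\,\frac{N}{N-2}\,a^{N/2-1}
=\frac{2ae^{-a}\phi(a)}{1-a}\,\frac{e^{-T}}{T}.
\]
The factor in front of $e^{-T}/T$ is at most $1/2$, because
$\phi(a)=\int_a^1\frac{1-x}{2x}\,dx\leq\frac{(1-a)^2}{4a}$.
\end{proof}

\subsection{Proof of Proposition \ref{each}}\label{proofeach}
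The vector $X=\Pi_{\Sp_*}Y$ is Gaussian in $\Sp_*$, with mean $\mu_*$ and
identity covariance, and it is independent of $s$. Let $r_m=X-\hmu_m$ be
its projection onto the orthogonal complement of $\Sp_m$ in $\Sp_*$. As
$\|\hmu_m\|^2=\|X\|^2-\|r_m\|^2$, we have
\[
w_m=\frac{\pi_me^{-H_m}}{\Z},\qquad\text{where}\quad
H_m=\frac{\beta}{s}\|r_m\|^2+L_m,\quad\Z=\sum_k\pi_ke^{-H_k}.
\]
We also set $H=\sum_mw_mH_m$ and $\tau=\max(s,4\beta)$.

\subsubsection*{Integration by parts}
Stein's identity \cite{S81} states that
$\E\langle X-\mu_*,g(X)\rangle=\E[\dv g(X)]$ for every $C^1$ map
$g:\Sp_*\to\Sp_*$ which grows at most polynomially, together with its first
derivatives. For fixed $s$, it applies to
\[
r=X-\hmu=\sum_mw_mr_m ,
\]
viewed as a function of $X$. We have $\dv r_m=d_*-d_m$ and
$\nabla H_m=2\beta r_m/s$, whence $\nabla w_m=(2\beta/s)\,w_m(r-r_m)$ and
\[
\dv r=d_*-\sum_mw_md_m-\frac{2\beta}{s}V,\qquad
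V=\sum_mw_m\|r_m\|^2-\|r\|^2\geq0.
\]
Expanding the square of $\mu_*-\hmu=r-(X-\mu_*)$ therefore gives
\[
\E\big[\|\mu_*-\hmu\|^2\,\big|\,s\big]+d_*
=\E\Big[\|r\|^2+\frac{4\beta}{s}V+2\sum_mw_md_m\,\Big|\,s\Big].
\]
The coefficients $1$ and $4\beta/s$ are both at most $\tau/s$, and
$2d_m\leq4L_m\leq\tau L_m/\beta$. The right-hand integrand is thus at most
$\tau H/\beta$, and
\begin{equation}\label{stein}
\E\big[\|\mu_*-\hmu\|^2\big]+d_*\leq\E[\tau H]/\beta .
\end{equation}

\subsubsection*{Comparison with one model}
Let $\delta=(4\beta/s-1)_+$, which vanishes for $s\geq1$. Then
$\tau/s=1+\delta$ and $\tau=s+s\delta\leq s+\delta$. Since
$\E[\delta]\leq\eta$ and $\bar s\geq1$, the weight
$\rho=\tau/((1+\eta)\bar s)$ satisfies
\[
\E[\rho/s]\leq1/\bar s\qquad\text{and}\qquad\E[\rho]\leq1.
\]
By the independence of $s$ and $X$, it follows that
\begin{equation}\label{energy}
\E[\rho H_m]\leq\frac{\beta R_m}{\bar s}+L_m,\qquad
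R_m=\E\big[\|r_m\|^2\big]=\|\mu_*-\mu_m\|^2+d_*-d_m .
\end{equation}
It also follows that
\[
q_m=\E[\rho w_m]+(1-\E[\rho])\,\pi_m,\qquad m\in\M,
\]
is a probability distribution, with $q_m>0$.

We now use the concavity of the logarithm twice. For the distribution $w$,
it gives
\begin{equation}\label{jensen1}
H\leq\log\sum_kw_ke^{H_k}=-\log\Z=H_m+\log\frac{w_m}{\pi_m}.
\end{equation}
For the measure $\rho\,d\mathbb P$, completed to a probability by a mass
$1-\E[\rho]$ at an extra point where $w_m/\pi_m$ is given the value $1$, it
gives
\begin{equation}\label{jensen2}
\E\Big[\rho\log\frac{w_m}{\pi_m}\Big]
\leq\log\Big(\E\Big[\rho\,\frac{w_m}{\pi_m}\Big]+1-\E[\rho]\Big)
=\log\frac{q_m}{\pi_m}.
\end{equation}
The left-hand side is finite, since
$-H_m\leq\log(w_m/\pi_m)\leq-\log\pi_m$. Combining
\eqref{stein}--\eqref{jensen2}, we obtain for every $m$
\[
\frac{\E\big[\|\mu_*-\hmu\|^2\big]+d_*}{1+\eta}
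\leq\frac{\bar s}{\beta}\,\E[\rho H]
\leq R_m+\frac{\bar s}{\beta}\Big(L_m+\log\frac{q_m}{\pi_m}\Big).
\]
Finally, let $b=\|\mu-\mu_*\|^2$. By Pythagoras' theorem,
$\|\mu_*-\hmu\|^2=\|\mu-\hmu\|^2-b$ and $R_m=\|\mu-\mu_m\|^2-d_m+d_*-b$.
The last display is therefore \eqref{eachbound} with the remainder
$\eta(d_*-b)$, which is at most $\eta d_*$. \qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Take $a=4\beta$ in Lemma~\ref{small}. Condition \eqref{conditions} says that
$T\geq\log n$, so $e^{-T}/(2T)\leq\varepsilon_n$ and
Proposition~\ref{each} applies with $\eta=\varepsilon_n$. With
$A=(\E[\|\mu-\hmu\|^2]-\varepsilon_nd_*)/(1+\varepsilon_n)$, the bound
\eqref{eachbound} reads
\[
\pi_m\,e^{-\beta[\|\mu-\mu_m\|^2-d_m]/\bar s-L_m}
\leq q_m\,e^{-\beta A/\bar s},\qquad m\in\M.
\]
Sum over $m$ and take logarithms. Since $\sum_mq_m=1$ and
$\varepsilon_nd_*\leq1/(2\log n)$, this proves \eqref{gibbs}. Keeping a
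single term of the sum in \eqref{gibbs} and using $d_m\geq0$ gives
\eqref{oracle}. \qed

\end{document}
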